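# Mutual Information Does Not Determine the MMSE with Lookahead: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit mean squared estimation with lookahead in the continuous-time Gaussian channel. Venkat, Weissman, Carmon and Shamai showed that two stationary inputs can share the mutual information rate at every signal-to-noise ratio (SNR) and still differ in their minimum mean squared error (MMSE) at a prescribed negative lookahead. We derive this theorem from a single third moment of fair coin flips. The proof needs no high-SNR limit, and it separates the two errors at every positive SNR. A second example settles positive lookahead, for which the original argument rested on simulation. In both examples the two inputs also share their spectrum.

## I. Introduction

Several estimation errors in Gaussian noise can be read off from mutual information. Let $\mathbf X=\{X_t,\ t\in\mathbb R\}$ be a stationary process of finite variance, observed through the channel

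$$dY_t=\sqrt{\mathrm{snr}}\,X_t\,dt+dW_t, \tag{1}$$

where $W$ is a standard Brownian motion independent of $\mathbf X$. The symbol $Y_a^b$ stands for the observations made during $[a,b]$, that is, the increments of $Y$ on that interval. Write $\mathrm{mse}(U\mid\cdot)=\mathbb E[(U-\mathbb E[U\mid\cdot])^2]$. The mutual information rate and the MMSE with lookahead $d$ are

$$I(\mathrm{snr})=\lim_{T\to\infty}\frac1T I(X_0^T;Y_0^T),\qquad \mathrm{lmmse}_{\mathbf X}(d,\mathrm{snr})=\mathrm{mse}(X_0\mid Y_{-\infty}^d).$$

In [1], Duncan expressed mutual information through the filtering error ($d=0$). In [2], Guo, Shamai and Verdú did the same for the smoothing error ($d=\infty$). Together, their results give

$$\frac{2I(\mathrm{snr})}{\mathrm{snr}}=\mathrm{lmmse}_{\mathbf X}(0,\mathrm{snr})=\frac1{\mathrm{snr}}\int_0^{\mathrm{snr}}\mathrm{lmmse}_{\mathbf X}(\infty,\gamma)\,d\gamma. \tag{2}$$

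In [3], Venkat, Weissman, Carmon and Shamai asked whether $I(\cdot)$ also fixes the error at other lookaheads. They further asked whether (2) extends to an identity

$$\frac{2I(\mathrm{snr})}{\mathrm{snr}}=\mathbb E[\mathrm{lmmse}_{\mathbf X}(d,\Gamma_d)] \tag{3}$$

for a suitable random SNR $\Gamma_d$. Their main result [3, Theorem 11] is that, for each finite $d<0$, there are stationary inputs with the same function $I(\cdot)$ and different errors at lookahead $d$.

Theirs is the only earlier proof we know of. It converts a three-state Markov chain and its time reversal into continuous-time signals, and computes their prediction errors at infinite SNR. It then appeals to convergence of the errors to reach large finite SNR. The calculation covers $-1\le d<0$, and other negative values follow by rescaling time. For $d>0$, the evidence given is a Monte Carlo experiment.

We keep two ideas from [3]: comparing a process with its time reversal, and making a piecewise constant signal stationary by a random shift. The simplification comes from choosing a signal whose best forward predictor is *exactly zero*, a property that survives any amount of noise. It then suffices to find one statistic of the noisy future that is correlated with the present input.

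The tools for this are familiar in time series analysis. The dependence of nonlinear prediction on the direction of time was studied by Rosenblatt [4] and by Cambanis and Fakhre-Zakeri [5]. Our sequence is a conditionally heteroscedastic martingale difference, in the spirit of Engle [6]. The third moment we use is the irreversibility diagnostic of Pomeau [7] and of Ramsey and Rothman [8].

Section II contains the entire proof of the theorem of [3]. Section III goes beyond that theorem, treating positive lookahead and ruling out (3). Section IV concludes.

## II. Negative Lookahead

Let $\mathbf X^{(R)}$ denote the time reversal of $\mathbf X$, so that $X^{(R)}_t=X_{-t}$. The following statement contains [3, Theorem 11].

**Theorem 1.** *For every finite $d<0$ there is a bounded stationary process $\mathbf X$ such that $\mathbf X$ and $\mathbf X^{(R)}$ have the same spectrum and the same mutual information rate at every SNR, while*

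$$\mathrm{lmmse}_{\mathbf X^{(R)}}(d,\mathrm{snr})<\mathrm{lmmse}_{\mathbf X}(d,\mathrm{snr})\qquad\text{for every }\mathrm{snr}>0. \tag{4}$$

The two equalities hold for any stationary input.

**Observation 2.** *A stationary process $\mathbf X$ and its reversal have the same spectrum and the same function $I(\cdot)$. Moreover,*

$$\mathrm{lmmse}_{\mathbf X^{(R)}}(d,\mathrm{snr})=\mathrm{mse}(X_0\mid Y_{-d}^{\infty}). \tag{5}$$

*Proof.* The process $-Y_{-t}$ is the output of (1) for the input $\mathbf X^{(R)}$ and the Brownian motion $-W_{-t}$. This gives (5). It also shows that the mutual information of the reversed pair on $[0,T]$ is $I(X_{-T}^0;Y_{-T}^0)$, which equals $I(X_0^T;Y_0^T)$ by stationarity. The spectra agree because an autocorrelation function is even. ∎

### A. Construction of the input

Put $h=|d|$. Let $\{\varepsilon_k\}_{k\in\mathbb Z}$ be fair $\pm1$ signs and let $\Delta\sim U[0,1)$, all mutually independent and independent of $W$. Define

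$$\xi_k=\varepsilon_k(1+\varepsilon_{k-1}),\qquad X_t=\xi_{\lfloor t/h+\Delta\rfloor}. \tag{6}$$

Then $X_0=\xi_0$, $\mathbb E[\xi_k]=0$ and $\xi_k^2=2(1+\varepsilon_{k-1})$. In particular, $\mathbb E[X_0^2]=2$.

To check stationarity, fix a shift $\tau$ and write $\tau/h+\Delta=K+\Delta'$, with $K$ an integer and $\Delta'\in[0,1)$. Then $X_{t+\tau}=\xi_{K+\lfloor t/h+\Delta'\rfloor}$. Here $\Delta'$ is uniform, and given $\Delta$ the sequence $\{\xi_{K+k}\}$ has the law of $\{\xi_k\}$. So the shifted process has the law of $\mathbf X$.

### B. Proof of Theorem 1

By Observation 2, only (4) remains. Fix $\mathrm{snr}>0$.

*1) Forward process.* The observations $Y_{-\infty}^{-h}$ are a function of $\Delta$, $W$ and $\{\varepsilon_k\}_{k\le-1}$. The sign $\varepsilon_0$ is independent of all of these, and $X_0=\varepsilon_0(1+\varepsilon_{-1})$. Hence $\mathbb E[X_0\mid Y_{-\infty}^{-h}]=0$, and

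$$\mathrm{lmmse}_{\mathbf X}(d,\mathrm{snr})=2.$$

*2) Reversed process.* Consider the increment

$$Z=Y_{2h}-Y_h=h\sqrt{\mathrm{snr}}\,\big((1-\Delta)\xi_1+\Delta\xi_2\big)+N, \tag{7}$$

where $N=W_{2h}-W_h$. We expand $\mathbb E[X_0Z^2]$. The terms containing $N$ vanish, since $N$ is independent of the signal and both $N$ and $X_0$ have mean zero. Averaging over $\varepsilon_2$ gives $\mathbb E[\xi_0\xi_1\xi_2]=0$, and averaging over $\varepsilon_0$ gives $\mathbb E[\xi_0\xi_2^2]=0$. The remaining moment is

$$\mathbb E[\xi_0\xi_1^2]=2\,\mathbb E[1+\varepsilon_{-1}]\;\mathbb E[\varepsilon_0(1+\varepsilon_0)]=2.$$

Since $\mathbb E[(1-\Delta)^2]=1/3$, the estimator $\hat X=\mathbb E[X_0\mid Y_h^\infty]$ satisfies

$$\mathbb E[\hat XZ^2]=\mathbb E[X_0Z^2]=\tfrac23h^2\,\mathrm{snr}>0. \tag{8}$$

Thus $\hat X$ is not almost surely zero. By (5) and orthogonality,

$$\mathrm{lmmse}_{\mathbf X^{(R)}}(d,\mathrm{snr})=2-\mathbb E[\hat X^2]<2. \qquad ∎$$

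### C. Discussion

Each symbol in (6) receives a fresh sign, about which the past says nothing. That sign also switches the next symbol on or off, so the energy received afterwards carries a trace of it.

The argument yields an explicit gap as well. Put $\rho=h\cdot\mathrm{snr}$. Since $|\xi_k|\le2$, equation (7) gives

$$\mathbb E[Z^4]\le h^2(16\rho^2+24\rho+3)\le h^2(4\rho+3)^2.$$

Applying the Cauchy–Schwarz inequality to (8), we find that the two errors in (4) differ by

$$\mathbb E[\hat X^2]\ge\left(\frac{2\rho}{12\rho+9}\right)^2.$$

## III. Positive Lookahead

For $d>0$ the estimator sees the signal around time $0$, so a different example is needed. We choose one in which the problem reduces to estimating a single Gaussian variable.

**Theorem 3.** *For every finite $d>0$ there is a stationary process $\mathbf X$ of finite variance such that $\mathbf X$ and $\mathbf X^{(R)}$ have the same spectrum and the same mutual information rate at every SNR, and (4) holds.*

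### A. Construction of the input

Put $h=d$, and fix distinct $p,q>0$ with $p+q=1$. Let $A_k\sim\mathcal N(1,1)$ for $k\in\mathbb Z$ and let $\Delta\sim U[0,2)$, all mutually independent and independent of $W$. Define

$$\xi_{2k}=\sqrt p\,A_k,\qquad \xi_{2k+1}=\sqrt q\,A_k,\qquad X_t=\xi_{\lfloor t/h+\Delta\rfloor}. \tag{9}$$

This is a train of two-level pulses of length $2h$ with independent amplitudes. It is stationary by the argument of Section II-A, now with $K$ even and $\Delta'\in[0,2)$.

Away from the jump times, $X_{-t}=\xi_{1-\lfloor t/h+2-\Delta\rfloor}$. Hence $\mathbf X^{(R)}$ is the process (9) with $p$ and $q$ exchanged, built from the amplitudes $A_{-k}$ and the shift $2-\Delta$. The values at the jump times affect neither the output nor, almost surely, $X_0$.

### B. Proof of Theorem 3

Again only (4) needs proof. Fix $\mathrm{snr}>0$ and put $\rho=h\cdot\mathrm{snr}$.

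*1) The past reveals the shift.* We use the standard device of recovering timing from a spectral line. (A hidden parameter is likewise learned from the infinite past in [3, Lemma 6].) For $k\ge1$, let

$$Z_k=\int_{-2kh}^{-2(k-1)h}e^{i\pi t/h}\,dY_t.$$

Given $\Delta$, the variable $Z_k$ involves only $A_{-k}$, $A_{-k+1}$ and the noise on its own interval. So $Z_j$ and $Z_k$ are conditionally independent when $|j-k|\ge2$. Their conditional variances are bounded uniformly in $k$ and $\Delta$. Integrating the periodic function $e^{i\pi t/h}\,\mathbb E[X_t\mid\Delta]$ over one period gives

$$\mathbb E[Z_k\mid\Delta]=c\,e^{-i\pi\Delta},\qquad c=\frac{2ih\sqrt{\mathrm{snr}}}{\pi}\,(\sqrt p-\sqrt q)\ne0.$$

Therefore $(Z_1+\dots+Z_n)/n\to c\,e^{-i\pi\Delta}$ in mean square. It follows that $\Delta\in[0,2)$ is almost surely a function of $Y_{-\infty}^0$, and revealing it to the estimator leaves the error unchanged.

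*2) The error given the shift.* Given $\Delta$, the amplitude $A_0$ enters the output only on $[-h\Delta,\,h(2-\Delta))$, where it multiplies a known pulse $\varphi$. The increments outside this interval are independent of $A_0$ and the increments inside it.

Let $\mathcal E=\int_{-\infty}^h\varphi^2\,dt$ be the pulse energy received by time $h$. The matched filter output $\int_{-\infty}^h\varphi\,dY$ is sufficient for $A_0$. It equals $\sqrt{\mathrm{snr}}\,\mathcal EA_0$ plus independent $\mathcal N(0,\mathcal E)$ noise, so the posterior variance of $A_0$ is $1/(1+\mathrm{snr}\,\mathcal E)$. There are two cases:

- If $\Delta<1$, then $X_0=\sqrt p\,A_0$ and $\mathcal E=h(p+q\Delta)=h(1-qv)$, where $v=1-\Delta$.
- If $\Delta\ge1$, then $X_0=\sqrt q\,A_0$ and $\mathcal E=h$.

Averaging over $\Delta$, we obtain

$$
\begin{aligned}
\mathrm{lmmse}_{\mathbf X}(d,\mathrm{snr})
&=\frac12\int_0^1\frac{p\,dv}{1+\rho-\rho qv}+\frac{q}{2(1+\rho)}\\
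&=\frac1{2(1+\rho)}\left[1+\rho\,pq\int_0^1\frac{v\,dv}{1+\rho-\rho qv}\right].
\end{aligned}
\tag{10}
$$

Time reversal exchanges $p$ and $q$. The factor $pq$ is unchanged, while the last integral is strictly increasing in $q$. Any choice with $q>p$ therefore gives (4). ∎

### C. Averaging over the SNR

The failure of (3) is asserted in [3]. A gap at large SNR does not by itself imply this, because $\Gamma_d$ could avoid that range, or gaps of opposite signs could cancel. Inequality (4) excludes both possibilities.

**Corollary 4.** *Fix a finite $d\ne0$ and $\mathrm{snr}>0$. Identity (3) cannot hold for all stationary inputs of finite variance if $\Gamma_d$ takes values in $[0,\infty)$ and its law depends on the input only through the spectrum and $I(\cdot)$.*

*Proof.* Suppose that it does, and take $\mathbf X$ from Theorem 1 or Theorem 3. The left side of (3) and the law of $\Gamma_d$ are the same for $\mathbf X$ and $\mathbf X^{(R)}$. Their errors agree at zero SNR and are strictly ordered at every positive SNR, so $\Gamma_d=0$ almost surely.

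Then (2) and (3) give $\mathrm{lmmse}_{\mathbf X}(0,\mathrm{snr})=\mathrm{Var}(X_0)$. This forces $X_0$ to be uncorrelated with every past increment of $Y$. However, the covariance function of either example is continuous and positive at $0$, so

$$\mathrm{Cov}(X_0,\,Y_0-Y_{-\delta})=\sqrt{\mathrm{snr}}\int_0^\delta\mathrm{Cov}(X_0,X_{-t})\,dt>0$$

for small $\delta>0$, a contradiction. ∎

## IV. Conclusions

Time reversal preserves mutual information and the spectrum, but it can turn an unpredictable signal into a predictable one. For the sequence $\varepsilon_k(1+\varepsilon_{k-1})$, one squared output increment detects this change at any SNR, which proves the theorem of Venkat, Weissman, Carmon and Shamai. A train of two-level pulses extends the conclusion to positive lookahead. Thus $d=0$ is the only finite lookahead at which the mutual information rate function determines the MMSE, even when the spectrum is also given.
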